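\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ug}{\underline{\mathfrak{g}}}
\newcommand{\uu}{\underline{u}}
\newcommand{\ueta}{\underline{\eta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the quantitative boundary estimate]
{A short proof of the quantitative boundary estimate for fully non-linear
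elliptic equations on Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yuan's quantitative boundary estimate for concave
elliptic equations on Hermitian manifolds, and hence of the solvability of the
Dirichlet problem when a subsolution exists. The proof shows that the unbounded
condition on the operator is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\bar M=M\cup\partial M$ is a compact connected complex manifold of
dimension $n\geq2$ with smooth non-empty boundary, and $\omega$ is the K\"ahler
form of a Hermitian metric $g$ on it. We fix an open symmetric convex cone
$\Gamma\subsetneq\mathbb{R}^n$ with vertex $0$ which contains the positive cone
$\Gamma_n$, and a smooth symmetric function $f$ on $\Gamma$.

We consider the Dirichlet problem
\begin{equation}\label{main}
f(\lambda(\g[u]))=\psi \mbox{ in } M,\qquad u=\varphi \mbox{ on }\partial M,
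\end{equation}
where $\psi,\varphi\in C^\infty(\bar M)$, $\lambda$ stands for the eigenvalues
with respect to $\omega$, and
\[
\g[u]=\chi+Du,\qquad Du=\ddbar u+W(du).
\]
Here $\chi$ is a smooth real $(1,1)$-form, and $W$ is a smooth linear bundle map
from real $1$-forms to real $(1,1)$-forms. The standard equations have $W=0$.
We carry $W$ along because it costs nothing and lets us treat \eqref{MA} below
at the same time. A function $u\in C^2(\bar M)$ is \emph{admissible} if
$\lambda(\g[u])\in\Gamma$ on $\bar M$.

The customary hypotheses on $f$, which go back to Caffarelli-Nirenberg-Spruck
\cite{CNS}, are
\begin{gather}
f_i:=\partial f/\partial\lambda_i>0 \mbox{ in }\Gamma,\quad 1\leq i\leq n,
\label{elliptic}\\
f \mbox{ is concave},\label{concave}\\
\lim_{t\to+\infty}f(t\lambda)=\sup_\Gamma f
\quad\mbox{for all }\lambda\in\Gamma,\label{rays}
\end{gather}
together with the unbounded condition
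\begin{equation}\label{unbounded}
\lim_{t\to+\infty}f(\lambda_1,\dots,\lambda_{n-1},\lambda_n+t)=\sup_\Gamma f
\quad\mbox{for all }\lambda\in\Gamma.
\end{equation}
The equation is \emph{non-degenerate} if there is a number $m$ with
\begin{equation}\label{nondeg}
\inf_M\psi\geq m>\sup_{\partial\Gamma}f
:=\sup_{\lambda_0\in\partial\Gamma}\limsup_{\lambda\to\lambda_0}f(\lambda),
\end{equation}
and a \emph{subsolution} is an admissible function $\uu\in C^2(\bar M)$ with
\begin{equation}\label{sub}
f(\lambda(\g[\uu]))\geq\psi \mbox{ in }\bar M,\qquad
\uu=\varphi \mbox{ on }\partial M.
\end{equation}

On domains in $\mathbb{C}^n$ the problem was treated by
Caffarelli-Kohn-Nirenberg-Spruck \cite{CKNS} and Guan \cite{Guan98} for the
Monge-Amp\`ere equation, and by Li \cite{Li} for more general $f$. On Hermitian
manifolds, Guan-Li \cite{GL} and Guan-Sun \cite{GS} solved it for the
Monge-Amp\`ere and inverse Hessian equations. For general $f$ the gradient can be
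bounded by the blow-up method of Dinew-Ko{\l}odziej \cite{DK} and
Sz\'ekelyhidi \cite{Sz}, provided one has the quantitative boundary estimate
\begin{equation}\label{goal}
\sup_{\partial M}\Delta u\leq C\Big(1+\sup_M|\nabla u|^2\Big).
\end{equation}
This estimate is due to Chen \cite{Chen} and Boucksom \cite{Bou} for the
Monge-Amp\`ere equation, and to Collins-Picard \cite{CP} for the $k$-Hessian
equation. Yuan proved it for general $f$, first under conditions on the Levi
form of $\partial M$ \cite{Y1,Y2}, and then for arbitrary boundary under
\eqref{elliptic}--\eqref{sub} \cite[Theorem 1.1]{Y3}. A complete account is in
\cite{Y4}. Yuan's later work dispenses with \eqref{rays} but keeps an unbounded
condition; see \cite{Y5} and the introduction of \cite{Y6}.

Our aim is a short and self-contained proof of \eqref{goal}. It uses neither
\eqref{rays} nor \eqref{unbounded}.

\begin{theorem}\label{thm1}
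Assume \eqref{elliptic}, \eqref{concave}, \eqref{nondeg} and \eqref{sub}. Then
every admissible solution $u\in C^3(M)\cap C^2(\bar M)$ of \eqref{main}
satisfies \eqref{goal}. The constant $C$ depends only on $(\bar M,\omega)$,
$\chi$, $W$, $f$, $m$ and upper bounds for $|\varphi|_{C^4}$, $|\psi|_{C^2}$
and $|\uu|_{C^2}$.
\end{theorem}

As in \cite{CP,Y3}, existence then follows from the interior estimate and the
Liouville theorem of \cite{Sz}.

\begin{theorem}\label{thm2}
Let $W=0$, and assume \eqref{elliptic}, \eqref{concave}, \eqref{rays},
\eqref{nondeg} and \eqref{sub}. Then \eqref{main} has exactly one admissible
solution in $C^\infty(\bar M)$.
\end{theorem}

With the extra hypothesis \eqref{unbounded} this is \cite[Theorem 1.2]{Y3}.
Without it, the statement also covers the quotients $f=(S_k/S_l)^{1/(k-l)}$,
$1\leq l<k\leq n$, of elementary symmetric functions.

The equation arising from Gauduchon's conjecture \cite{STW} is
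\begin{equation}\label{MA}
\Big(\tilde\chi+\frac{1}{n-1}\big(\Delta u\,\omega-\ddbar u\big)+Z(du)\Big)^n
=e^{\psi}\omega^n,
\end{equation}
where $\tilde\chi$ is a Hermitian metric and
$Z(du)=\frac{1}{(n-1)!}*\mathrm{Re}\big(\sqrt{-1}\partial u\wedge
\overline{\partial}(\omega^{n-2})\big)$. One calls $u$ $(n-1)$-PSH if the form
in parentheses in \eqref{MA} is positive. Theorem \ref{thm1} applies to this
equation as it stands, and we recover \cite[Theorem 1.3]{Y3}.

\begin{theorem}\label{thm3}
Suppose some $(n-1)$-PSH function $\uu\in C^2(\bar M)$ equals $\varphi$ on
$\partial M$ and satisfies \eqref{MA} with $\geq$ in place of $=$. Then
\eqref{MA} has exactly one $(n-1)$-PSH solution $u\in C^\infty(\bar M)$ with
$u=\varphi$ on $\partial M$.
\end{theorem}

We keep the usual division of \eqref{goal} into a tangential-normal and a double
normal estimate, and shorten both.

For the first, the proofs in \cite{CP,Y2,Y4} differentiate the equation along
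fields tangent to the boundary. The resulting errors are absorbed by squares of
suitably chosen first derivatives and by an inequality of Guan \cite{Guan14} for
$\sum f_i|\lambda_i|$. We use instead a holomorphic affine field which is Killing
at the one point where the estimate is wanted. The dangerous error then carries a
factor $|z|$, and the single term $|z|^2|\nabla u|^2$ absorbs it by the
Cauchy-Schwarz inequality. In flat space the use of exact Killing fields that are
almost tangent to the boundary is classical \cite{CNS}; see \cite{DS,PR} for
unitary versions. The accompanying barrier is Guan's \cite{Guan98}. We read it as
a local strict subsolution, as Jiang-Trudinger do \cite{JT}.

For the second we follow, as do \cite{Li,CP,Y3}, the idea in \cite{CNS} of
building an upper barrier from a supporting hyperplane. In those papers the
hyperplane supports the projection of the cone $\Gamma$. Here it supports the
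projection of the region under the graph of the operator, and this is why
\eqref{unbounded} disappears. The same projected region underlies Trudinger's
method \cite{Tru} and the conormal subequation of Pidaparthy-Rubinstein
\cite{PR}. Their arguments differentiate the equation, which brings in
$\sup_M|\nabla u|$, whereas ours does not. Our barrier is $\varphi$ plus an
explicit multiple of the distance function, so it is checked in one line, with no
Taylor expansion. Finally, a Cauchy-Schwarz inequality for block matrices replaces
the eigenvalue lemmas of \cite[Appendix A]{Y3}.

Section \ref{sec2} reduces Theorem \ref{thm1} to two propositions, which are
proved in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} deduces Theorems
\ref{thm2} and \ref{thm3}. The published results used there are stated in
Appendix \ref{app}; none of them enters the proof of Theorem \ref{thm1}.

\section{Sketch of proof}\label{sec2}

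In Sections \ref{sec2}--\ref{sec4} the hypotheses of Theorem \ref{thm1} are in
force. A constant is \emph{uniform} if it depends only on the quantities listed
there, and $C$ denotes uniform constants. We write
\[
\g=\g[u],\qquad \ug=\g[\uu],\qquad K=1+\sup_M|\nabla u|.
\]

\subsection{Preliminaries}

Let $\cA$ be the set of Hermitian matrices $A$ with $\lambda(A)\in\Gamma$, and put
$F(A)=f(\lambda(A))$. An inequality $F(A)\geq s$ or $F(A)>s$ always includes the
assertion that $A\in\cA$. It is standard \cite{CNS} that $\cA$ is an open convex
cone on which the trace is positive, and that $F$ is smooth and concave. The
ordered eigenvalues are monotone functions of the matrix, so \eqref{elliptic}
gives
\begin{equation}\label{mono}
A\in\cA,\quad B\geq A,\quad B\neq A\quad\Longrightarrow\quad F(B)>F(A).
\end{equation}
By \eqref{nondeg}, the set $\{F\geq m\}$ has no limit point on $\partial\cA$.
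Hence for each $R$
\begin{equation}\label{compact}
\cS_R=\{(A,s): |A|\leq R,\ F(A)\geq s\geq m\}\ \mbox{ is compact.}
\end{equation}

We view real $(1,1)$-forms as Hermitian forms, and in a unitary frame as matrices.
At a given point let $\xi_1,\dots,\xi_n$ be a unitary frame in which $\g$ is
diagonal, with entries $\lambda_i$, and let $f_i=f_i(\lambda)$. Put
\[
Lv=\sum_i f_i\,Dv(\xi_i,\bar\xi_i),\qquad \cF=1+\sum_i f_i .
\]
Thus $L$ is the linearized operator. It is elliptic and has no term of order zero.

Concavity gives $L(\uu-u)\geq0$. Let $\check u$ solve the linear problem
$\tr_\omega\g[\check u]=0$ with boundary values $\varphi$. Since $\tr_\omega\g>0$,
the maximum principle yields $\uu\leq u\leq\check u$. If $\sigma$ denotes the
distance to $\partial M$, it follows that for a uniform $C_0>0$
\begin{equation}\label{C0}
-C_0\sigma\leq\uu-\varphi\leq u-\varphi\leq C_0\sigma\quad\mbox{in }\bar M.
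\end{equation}

Fix a point of $\partial M$. Take holomorphic coordinates $z$ centered there such
that $g(0)$ is the Euclidean inner product $\langle\cdot,\cdot\rangle$ of
$\mathbb{C}^n=\mathbb{R}^{2n}$ and the inner unit normal at $0$ is
$\nu=(0,\dots,0,1)\in\mathbb{C}^n$. They can be obtained from a finite atlas by
affine changes, so all bounds below are uniform in the point. Let $\nabla^2$ be the
real Hessian in these coordinates, and let $\Omega_\delta=M\cap\{|z|<\delta\}$,
with $\delta$ so small that $\sigma$ is smooth on $\bar\Omega_\delta$.

On $\bar\Omega_\delta$ choose a smooth unitary frame $e_1,\dots,e_n$ of type
$(1,0)$ with $e_\alpha\sigma=0$. Here and below, $\alpha$ and $\beta$ run from $1$
to $n-1$. For a form $\Theta$ put $\Theta_{i\bar j}=\Theta(e_i,\bar e_j)$, and let
$\Theta'=(\Theta_{\alpha\bar\beta})$ be its tangential block. We use the prime in
the same way for matrices. In this frame
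\[
P:=\sqrt{-1}\partial\sigma\wedge\overline{\partial}\sigma
=\diag(0,\dots,0,|\partial\sigma|^2)
\]
is a constant non-zero matrix. The operator $D$ obeys the product rule
\begin{equation}\label{product}
D(vw)=vDw+wDv+\sqrt{-1}\big(\partial v\wedge\overline{\partial}w
+\partial w\wedge\overline{\partial}v\big).
\end{equation}

Let $\eta=\partial_\nu(u-\varphi)(0)$ and $\ueta=\partial_\nu(\uu-\varphi)(0)$. By
\eqref{C0}, $-C_0\leq\ueta\leq\eta\leq C_0$. The function $u-\varphi-\eta\sigma$
vanishes on $\partial M$ and has a critical point at $0$, so its Hessian vanishes
on $T_0\partial M\times T_0\partial M$. The same applies to
$\uu-\varphi-\ueta\sigma$. Thus at the origin
\begin{gather}
|\nabla^2u(a,b)|\leq C\quad\mbox{for unit vectors }a,b\in T_0\partial M,
\label{tt}\\
\g'=\g[\varphi]'+\eta\,(D\sigma)',\qquad
\ug'=\g[\varphi]'+\ueta\,(D\sigma)'.\label{block}
\end{gather}

\subsection{Reduction to two estimates}

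\begin{proposition}\label{prop1}
We have $|\g_{\alpha\bar n}(0)|\leq CK$ for $1\leq\alpha\leq n-1$.
\end{proposition}

\begin{proposition}\label{prop2}
We have $\g_{n\bar n}(0)\leq C\big(1+\sum_\alpha|\g_{\alpha\bar n}(0)|^2\big)$.
\end{proposition}

Together with \eqref{block} these give $\tr_\omega\g(0)\leq CK^2$. Since
$\Delta u=\tr_\omega(\g-\chi-W(du))$, Theorem \ref{thm1} follows.

\section{Proof of Proposition \ref{prop1}}\label{sec3}

\subsection{A barrier and a vector field}

\begin{lemma}\label{barrier}
There are uniform $\theta,\tau,\delta>0$ such that
$v=u-\uu-\sigma^2+\tau(\sigma+|z|^2)$ satisfies
\[
v\geq\tau|z|^2,\qquad Lv\leq-\theta\cF\qquad\mbox{in }\bar\Omega_\delta.
\]
\end{lemma}

\begin{proof}
The pair $(\ug,\psi)$ takes values in $\cS_R$ for a uniform $R$. By \eqref{mono}
and \eqref{compact} there is a uniform $\theta>0$ with
$F(\ug+2P-2\theta\omega)\geq\psi+\theta$. Take $\tau$ small, and then $\delta$ so
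small that $\sigma\leq\tau$ in $\Omega_\delta$. Then $v\geq\tau|z|^2$, and
\[
\g-Dv=\ug+2P+(2\sigma-\tau)D\sigma-\tau D|z|^2\geq\ug+2P-\theta\omega .
\]
By monotonicity and concavity,
\[
\psi+\theta\leq F(\g-Dv-\theta\omega)\leq\psi-Lv-\theta\sum_if_i.\qedhere
\]
\end{proof}

By an \emph{affine field} we mean a real vector field $z\mapsto a+Bz$ on
$\mathbb{C}^n=\mathbb{R}^{2n}$, where the vector $a$ and the complex matrix $B$
are uniformly bounded. Its flow is holomorphic. We write $\Lie$ for the Lie
derivative.

\begin{lemma}\label{field}
For each unit vector $a\in T_0\partial M$ there is an affine field $X=a+Bz$ with
\[
|\Lie_X\omega|\leq C|z|\ \mbox{ in }\Omega_\delta,\qquad
|X\sigma|\leq C|z|^2\ \mbox{ on }\partial M\cap\bar\Omega_\delta.
\]
\end{lemma}

\begin{proof}
As $g$ is Hermitian, $(\partial_ag)(0)=2\langle H\cdot,\cdot\rangle$ for a
Hermitian matrix $H$. Let $B=S-H$ with $S$ skew-Hermitian. Then
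\[
(\Lie_Xg)(0)=2\langle H\cdot,\cdot\rangle+\langle B\cdot,\cdot\rangle
+\langle\cdot,B\cdot\rangle=0,
\]
and so $(\Lie_X\omega)(0)=0$. Moreover, with $b=\nabla^2\sigma(0)a-H\nu$,
\[
X\sigma=\langle b-S\nu,z\rangle+O(|z|^2).
\]
The last column $S\nu$ of a skew-Hermitian matrix can be any vector whose last
entry is imaginary, that is, any vector of $T_0\partial M$. So we can choose a
bounded $S$ with $b-S\nu\in\mathbb{R}\nu$. Since $\langle\nu,z\rangle=O(|z|^2)$ on
$\partial M$, both bounds follow.
\end{proof}

\subsection{Differentiating the equation}

Let $u_1,\dots,u_{2n}$ be the derivatives of $u$ in the real coordinates, and set
\[
Q(w)=\sum_if_i|\xi_iw|^2,\qquad E=\sum_{r=1}^{2n}Q(u_r),\qquad
G=\sum_{r=1}^{2n}u_r^2\leq CK^2 .
\]
The number $(\ddbar u)(\xi_i,\bar\xi_i)$ is a combination of
$\xi_iu_1,\dots,\xi_iu_{2n}$ with bounded coefficients. Hence
$|\lambda_i|\leq CK+C\sum_r|\xi_iu_r|$, and by the Cauchy-Schwarz inequality
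\begin{equation}\label{flambda}
\sum_if_i|\lambda_i|\leq CK\cF+C\sqrt{\cF E}.
\end{equation}

Let $Y$ be an affine field, and let $\omega_t$, $\g_t$ be the pull-backs of
$\omega$, $\g$ by its flow, written as matrices in the fixed frame $\xi_i$. The
pull-back of $\psi$ equals $F(\omega_t^{-1/2}\g_t\,\omega_t^{-1/2})$.
Differentiation at $t=0$ gives
\[
Y\psi=\sum_if_i\,(\Lie_Y\g-\lambda_i\Lie_Y\omega)(\xi_i,\bar\xi_i).
\]
Because the flow is holomorphic, $\Lie_Y\g=D(Yu)+\Lie_Y\chi+(\Lie_YW)(du)$. With
\eqref{flambda} we obtain
\begin{equation}\label{LY}
|L(Yu)|\leq CK\cF+C|\Lie_Y\omega|\sqrt{\cF E}\quad\mbox{in }\Omega_\delta.
\end{equation}

Applying \eqref{LY} to the coordinate fields, we find
\[
LG=2E+2\sum_ru_rLu_r\geq2E-CK\sqrt{\cF E}-CK^2\cF.
\]
Also $Q(G)\leq4GE$ and $Q(|z|^2)\leq C|z|^2\cF$. Therefore \eqref{product} gives
\begin{equation}\label{LG}
\begin{aligned}
L(|z|^2G)&\geq|z|^2LG-CG\cF-2\sqrt{Q(|z|^2)Q(G)}\\
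&\geq2|z|^2E-CK|z|\sqrt{\cF E}-CK^2\cF.
\end{aligned}
\end{equation}

\subsection{Completion of the proof}

Take $v$, $\delta$ from Lemma \ref{barrier} and $X$ from Lemma \ref{field}, and put
\[
\Phi=X(u-\varphi)+K^{-1}|z|^2G\ \in\ C^2(\Omega_\delta)\cap C^1(\bar\Omega_\delta).
\]
By \eqref{LY}, \eqref{LG} and $|\Lie_X\omega|\leq C|z|$,
\[
L\Phi\geq2K^{-1}|z|^2E-C|z|\sqrt{\cF E}-CK\cF\geq-CK\cF.
\]
We also have $\Phi\leq CK|z|^2$ on $\partial\Omega_\delta$. This is clear where
$|z|=\delta$. On $\partial M$ the differential of $u-\varphi$ is a bounded multiple
of $d\sigma$, so that $|X(u-\varphi)|\leq C_0|X\sigma|\leq C|z|^2$.

Hence, for a large uniform $N$, we have $L(\Phi-NKv)>0$ in $\Omega_\delta$ and
$\Phi\leq NKv$ on $\partial\Omega_\delta$. By the maximum principle,
$\Phi\leq NKv$ in $\Omega_\delta$. Both sides vanish at $0$, so there
\[
\nabla^2(u-\varphi)(a,\nu)+\eta\langle B\nu,\nu\rangle
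=\partial_\nu\Phi\leq NK\,\partial_\nu v\leq CK.
\]
The same holds for $-a$. With \eqref{tt} we get $|\nabla^2u(0)(a,\cdot)|\leq CK$
for every unit vector $a\in T_0\partial M$. The real and imaginary parts of
$e_\alpha(0)$ lie in $T_0\partial M$, so Proposition \ref{prop1} follows. \qed

\section{Proof of Proposition \ref{prop2}}\label{sec4}

Consider the set
\[
\cO=\{(A',s): A\in\cA,\ F(A)>s\}
\]
of pairs consisting of a Hermitian matrix of size $n-1$ and a real number. It is a
linear projection of an open convex set, so it is open and convex. If $F(A)\geq s$,
then $F(A+P)>s$ by \eqref{mono}, and $(A+P)'=A'$. In view of \eqref{compact},
\begin{equation}\label{image}
\{(A',s):(A,s)\in\cS_R\}\ \mbox{ is a compact subset of }\cO
\mbox{ for each }R.
\end{equation}
Proposition \ref{prop2} is the combination of the next two lemmas, with $A=\g(0)$.

\subsection{First ingredient: a matrix inequality}

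\begin{lemma}\label{matrix}
For each compact set $\cK\subset\cO$ there is an integer $k\geq1$ such that every
$A\in\cA$ with $(A',F(A))\in\cK$ satisfies
$A_{n\bar n}\leq k^2+k\sum_\alpha|A_{\alpha\bar n}|^2$.
\end{lemma}

\begin{proof}
For a Hermitian matrix $A$ write $\zeta=\sum_\alpha|A_{\alpha\bar n}|^2$. By the
Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
\diag\big(A'-\tfrac1kI,\ A_{n\bar n}-k\zeta\big)\leq A\leq
\diag\big(A'+\tfrac1kI,\ A_{n\bar n}+k\zeta\big).
\end{equation}
The open sets $U_k=\{(B,s):F(\diag(B-\frac1kI,k^2))>s\}$ increase with $k$, and
they cover $\cO$. Indeed, if $F(A)>s$, then for large $k$ we have
$F(A-\frac2kI)>s$ and, by \eqref{CS}, $A-\frac2kI\leq\diag(A'-\frac1kI,k^2)$. So
$\cK\subset U_k$ for some $k$. If $(A',F(A))\in\cK$ and $A_{n\bar n}>k^2+k\zeta$,
then \eqref{CS} gives $F(A)\geq F(\diag(A'-\frac1kI,k^2))>F(A)$, which is absurd.
\end{proof}

\subsection{Second ingredient: an upper barrier}

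\begin{lemma}\label{tangential}
The point $y=(\g'(0),\psi(0))$ lies in a compact subset of $\cO$ which depends only
on the quantities listed in Theorem \ref{thm1}.
\end{lemma}

\begin{proof}
We have $y\in\cO$ by \eqref{image}, and $|y|\leq C$ by \eqref{block}. So we may
assume that $\cO$ is not the whole space, and we must bound $\rho(y)$ from below,
where $\rho$ is the distance to the complement of $\cO$. By \eqref{image} there are
numbers $c(R)>0$ with
\begin{equation}\label{cR}
\rho(A',s)\geq c(R)\quad\mbox{for }(A,s)\in\cS_R.
\end{equation}
In particular $\rho(\ug'(0),\psi(0))\geq2c_1$ for a uniform $c_1>0$. We may assume
$\rho(y)\leq c_1$.

Take a supporting hyperplane of $\cO$ at a boundary point nearest to $y$, and let
$\ell$ be the signed distance to it. This is an affine function with
\[
|\nabla\ell|=1,\qquad \ell\geq\rho\ \mbox{ on }\cO,\qquad \ell(y)=\rho(y).
\]
Put $\ell_0(B)=\ell(B,0)-\ell(0,0)$, and define near $0$ the functions
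\[
\gamma=\ell\big(\g[\varphi]',\psi\big),\qquad
\kappa=-\ell_0\big((D\sigma)'\big).
\]
By \eqref{block},
\begin{equation}\label{at0}
\gamma(0)-\eta\kappa(0)=\rho(y)\in(0,c_1],\qquad
\gamma(0)-\ueta\kappa(0)\geq2c_1 .
\end{equation}
The first relation bounds $\gamma(0)$, so $\gamma$ and $\kappa$ are uniformly
bounded in $C^2$. Subtracting, and using $0\leq\eta-\ueta\leq2C_0$, we get
$\kappa(0)\geq c_1/(2C_0)$. Fix a uniform $\delta$ such that
$\kappa\geq c_2:=c_1/(4C_0)$ on $\bar\Omega_\delta$.

For $0<\epsilon\leq1$ let
\[
h=\gamma/\kappa+N_1|z|^2,\qquad w=\varphi+\sigma\,(h+N_2\sigma-\epsilon).
\]
Here we first choose a uniform $N_1>0$ with $h\geq C_0+1$ where $|z|=\delta$, and
then a uniform $N_2>0$ with $\ell_0((Dh)')\leq2N_2c_2$ on $\bar\Omega_\delta$. By
\eqref{C0} and the first choice, $u\leq w$ on $\partial\Omega_\delta$. Since
$e_\alpha\sigma=0$, the product rule \eqref{product} gives
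\[
\g[w]'=\g[\varphi]'+(h+2N_2\sigma-\epsilon)(D\sigma)'+\sigma(Dh)'.
\]
By the second choice, and because $h\kappa\geq\gamma$,
\begin{equation}\label{super}
\ell\big(\g[w]',\psi\big)
=\gamma-(h+2N_2\sigma-\epsilon)\kappa+\sigma\,\ell_0\big((Dh)'\big)
\leq\epsilon\kappa\quad\mbox{in }\Omega_\delta.
\end{equation}
Moreover $|\g[w]|\leq R$ for a uniform $R$ independent of $\epsilon$. Now fix a
uniform $\epsilon$ with $\epsilon\kappa<c(R)$ on $\bar\Omega_\delta$.

Suppose $u-w$ had a maximum at a point of $\Omega_\delta$. At that point $dw=du$
and $\g[w]\geq\g$, so $(\g[w],\psi)\in\cS_R$ by \eqref{mono}. Then
$\ell(\g[w]',\psi)\geq c(R)$ by \eqref{cR}, contrary to \eqref{super}. Hence
$u\leq w$ in $\Omega_\delta$. As $u(0)=w(0)$, comparison of normal derivatives
gives $\eta\leq\gamma(0)/\kappa(0)-\epsilon$. By \eqref{at0} this means
$\rho(y)\geq\epsilon\kappa(0)\geq\epsilon c_2$.
\end{proof}

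The proofs of Proposition \ref{prop2} and Theorem \ref{thm1} are now complete.

\begin{remark}
Fourth derivatives of $\varphi$ and $\sigma$, and second derivatives of $\psi$,
enter only through $Dh$. The intermediate propositions of \cite{Y3} list fewer
derivatives of the data in their constants, and we do not claim that refinement.
Theorems 1.1--1.3 of \cite{Y3} concern smooth data and are contained in ours.
\end{remark}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{sec5}

The argument is the usual one \cite{Sz,CP,Y3}. We include it to show that
\eqref{unbounded} is not needed here either, and that a $C^2$ subsolution is enough.

First, \eqref{MA} is the case of \eqref{main} in which
\begin{gather*}
\chi=(\tr_\omega\tilde\chi)\omega-(n-1)\tilde\chi,\qquad
W=(\tr_\omega Z)\omega-(n-1)Z,\\
f=\sum_i\log\mu_i,\qquad \mu_i=\frac1{n-1}\sum_{j\neq i}\lambda_j,\qquad
\Gamma=\{\lambda:\mbox{all }\mu_i>0\}.
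\end{gather*}
Admissible then means $(n-1)$-PSH, conditions \eqref{elliptic}--\eqref{rays} hold,
and $\sup_{\partial\Gamma}f=-\infty$. So we can prove the two theorems together.
Uniqueness follows from the comparison $\uu\leq u$ of Section \ref{sec2}, since
each solution is a subsolution.

\subsection{The continuity path}

Decreasing $m$ if necessary, we assume $m<\inf_M\psi$. Approximate $\uu$ in
$C^2(\bar M)$ by a smooth function, and subtract a $C^2$-small extension of the
error on $\partial M$. By \eqref{elliptic} and \eqref{sub}, a close enough
approximation is an admissible $u_0\in C^\infty(\bar M)$ with $u_0=\varphi$ on
$\partial M$ and
\[
F(\g[u_0])>m,\qquad f\big(\lambda(\g[u_0])+\mathbf{e}_i\big)>\psi
\quad(1\leq i\leq n)\quad\mbox{on }\bar M,
\]
where $\mathbf{e}_i$ is the standard basis of $\mathbb{R}^n$. For $0\leq t\leq1$
consider \eqref{main} with right-hand side
\[
\psi_t=(1-t)F(\g[u_0])+t\psi .
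\]
We have $m\leq\psi_t\leq m'$ for some $m'<\sup_\Gamma f$. By concavity,
$(1-t)u_0+t\uu$ is a subsolution. Also $f(\lambda(\g[u_0])+\mathbf{e}_i)>\psi_t$,
so any $\mu\in\Gamma_n$ with $f(\lambda(\g[u_0])+\mu)=\psi_t$ lies in $(0,1)^n$.
Thus \eqref{C0}, Theorem \ref{thm1} and Theorem \ref{interior} apply uniformly in
$t$. On $\partial M$ the whole form $\g$ is bounded by $CK^2$, by \eqref{block},
Propositions \ref{prop1} and \ref{prop2}, and $\tr_\omega\g>0$. Hence smooth
admissible solutions along the path satisfy
\begin{equation}\label{global}
\sup_M|u|\leq C,\qquad
\sup_M|\partial\overline{\partial}u|\leq C\Big(1+\sup_M|\nabla u|^2\Big),
\end{equation}
where $C$ may now depend on $u_0$, but not on $t$.

The problem for $t=0$ is solved by $u_0$. The set of $t$ for which it is solvable
is open, by the implicit function theorem and Schauder theory. By \eqref{global}
and Theorem \ref{higher}, this set is closed as soon as the gradient is bounded.

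\subsection{The gradient bound}

Suppose that solutions $u_j$ along the path have
$K_j=\sup_M|\nabla u_j|=|\nabla u_j(p_j)|\to\infty$. In holomorphic coordinates
centered at $p_j$ with $g(0)$ Euclidean, put $v_j(z)=(u_j-\varphi)(z/K_j)$. By
\eqref{global}, these functions, their gradients and their complex Hessians are
bounded. They vanish on the rescaled boundary. The $W^{2,p}$ estimates for the
Laplacian therefore bound them locally in $C^{1,1/2}$, up to that boundary. Also
$|\nabla v_j(0)|\to1$.

If $K_j\sigma(p_j)$ were bounded along a subsequence, then \eqref{C0} would give
$v_j\to0$ locally uniformly, and interpolation would give $\nabla v_j(0)\to0$. So
$K_j\sigma(p_j)\to\infty$, and a subsequence converges in
$C^1_{\mathrm{loc}}(\mathbb{C}^n)$ to a bounded, Lipschitz, non-constant function
$v$.

We check the hypotheses of Theorem \ref{liouville}. Let $h$ be $C^2$, let $v-h$
have a local extremum at $z_0$, and let $H$ be the complex Hessian of $h$ at $z_0$.
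Adding $\pm|z-z_0|^4$ to $h$ makes the extremum strict. Then $v_j-h$ has an
extremum of the same kind at points $z_j\to z_0$. In a suitable unitary frame, the
matrix $A_j\in\cA$ of $K_j^{-2}\g[u_j]$ at $z_j/K_j$ differs from the complex
Hessian of $v_j$ at $z_j$ by $o(1)$.

At a maximum we get $H\geq A_j-o(1)I$, so $H\in\overline{\cA}$. At a minimum we get
$A_j\geq H-o(1)I$. If in that case $H\in\cA$, choose $\epsilon>0$ with
$H-\epsilon I\in\cA$. Then for large $j$
\[
m'\geq F(K_j^2A_j)\geq F\big(K_j^2(H-\epsilon I)\big),
\]
which contradicts \eqref{rays}. So Theorem \ref{liouville} applies, and $v$ is
constant. This contradiction bounds the gradient and proves Theorems \ref{thm2} and
\ref{thm3}. \qed

\appendix

\section{Results used in Section \ref{sec5}}\label{app}

\begin{theorem}[{\cite[Proposition 13]{Sz}, \cite[Section 3]{STW}}]\label{interior}
Assume \eqref{elliptic}, \eqref{concave}, \eqref{rays} and \eqref{nondeg}, and
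suppose that $W=0$ or that the equation is \eqref{MA}. Let
$u_0\in C^\infty(\bar M)$ be an admissible function for which the sets
$\{\mu\in\Gamma_n: f(\lambda(\g[u_0])+\mu)=\psi\}$ are bounded, uniformly on
$\bar M$. Then smooth admissible solutions satisfy
\[
\sup_M|\partial\overline{\partial}u|\leq
C\Big(1+\sup_M|\nabla u|^2+\sup_{\partial M}|\partial\overline{\partial}u|\Big),
\]
where $C$ depends on $\sup_M|u|$, $u_0$, the bound for these sets, and the data of
the equation.
\end{theorem}

The cited papers, which extend the estimate of Hou-Ma-Wu \cite{HMW}, deal with
closed manifolds. Their proofs work at a maximum point of
$\log\lambda_{\max}(\g)$ plus bounded terms, and the last term above accounts for a
maximum on $\partial M$. The result is used in this form in \cite[(2.1)]{Y3} and
\cite[Section 3]{CP}.

\begin{theorem}[{\cite[Theorem 20]{Sz}}]\label{liouville}
Let $v$ be a bounded Lipschitz function on $\mathbb{C}^n$. Suppose that, for every
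$C^2$ function $h$, the complex Hessian of $h$ lies in $\overline{\cA}$ at the local
maxima of $v-h$ and outside $\cA$ at the local minima of $v-h$. Then $v$ is
constant.
\end{theorem}

\begin{theorem}[Evans-Krylov and Schauder estimates]\label{higher}
Assume \eqref{elliptic}, \eqref{concave} and \eqref{nondeg}. For each $k$, the
$C^k(\bar M)$ norm of a smooth admissible solution of \eqref{main} is bounded in
terms of $|u|_{C^1(\bar M)}$, $\sup_M|\partial\overline{\partial}u|$ and the data.
\end{theorem}

See \cite{TWWY} for the interior estimate in the complex setting, \cite{Kry,SS} for
the estimate at the boundary, and \cite[Section 2.2]{CP} for their combination.

\end{document}
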